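\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\PD}{\Psi\mathrm{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The integrability condition for deformations of $\Vect(S^1)$
inside $\PD(S^1)$ as a consequence of associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Ovsienko--Roger theorem on polynomial deformations
of the standard embedding of $\Vect(S^1)$ into the algebra of pseudodifferential
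symbols. The integrability condition is obtained by grouping the factors of one
product of six symbols in two different ways. The argument uses no cohomology
and no ansatz for the lower order terms.
\end{abstract}

\section{Introduction}

The obstructions to deforming a Lie algebra homomorphism are usually found by
solving the homomorphism equation one order at a time. When the target is an
associative algebra, one can also multiply the images of the generators, and
this may reveal an obstruction much sooner. The embedding of the Lie algebra
$\Vect(S^1)$ of vector fields on the circle into the algebra $\PD(S^1)$ of
pseudodifferential symbols is such a case.

Ovsienko and Roger \cite{OR} showed that the infinitesimal deformations of this
embedding depend on four parameters, and that the integrable ones form a quartic
hypersurface. Their proof of necessity follows their semi-classical paper
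\cite{ORP}. It takes the deformation in a homogeneous form, expands the
homomorphism equation down to $\xi^{-5}$, and eliminates three auxiliary
coefficients. A change of variables then turns the resulting thirteen-term
equation into the cubic $Y^2=X^3+X^2/4$.

Our purpose is to obtain this cubic directly. Let $L_k$ be the image of
$e^{kx}\partial$. We show that $L_{-k}L_k$ and $L_{-2k}L_k^2$ are polynomials in
$L_0$, of degrees two and three. The word $L_{-2k}L_{2k}L_{-k}^2L_k^2$ is then
both a product of two cubic polynomials and a product of three quadratic ones,
and the equality of these products gives the integrability condition. The longest
computation is that of the constant term in a product of three series. For
sufficiency we keep the deformations constructed in \cite{OR}, and write them as
polynomials in the original four parameters.

Several ingredients come from earlier work. The study of $L_{\pm1},L_{\pm2}$ as
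functions of the weight goes back to the classification of Virasoro modules with
one-dimensional weight spaces \cite{K,KS}; see also \cite{MP}. The leading term
argument which makes a Casimir element scalar is used for differential operators
by Plaza Mart\'{\i}n and Tejero Prieto \cite{PT}. On tensor densities, $X$ and
$Y$ are the values of a quadratic and a cubic element of the enveloping algebra,
which appear in the work of Conley and Martin \cite{CM}; see also \cite{CG}. We
know of no earlier derivation of the integrability condition along these lines.
The proof below does not depend on the results of any of these papers.

\section{Symbols and their deformations}

Let $S^1=\bbR/2\pi\bbZ$ and $\partial=d/dx$. Functions are complex-valued; a
homomorphism given on real vector fields is extended by linearity. The algebra
$\PD(S^1)$ consists of the formal series $\sum_{m\leq N}a_m(x)\xi^m$ with smooth
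coefficients, with the associative product
\begin{equation}
\label{compos}
F\circ G=\sum_{n\geq0}\frac1{n!}\,
\frac{\partial^nF}{\partial\xi^n}\,\frac{\partial^nG}{\partial x^n}.
\end{equation}
We omit the sign $\circ$ between the symbols $L_k$ below. Two consequences of
(\ref{compos}) will be used:
\begin{align}
F(x,\xi)\circ e^{kx}&=e^{kx}F(x,\xi+k),
\label{shift}\\
[f\xi+\cdots,\;a\xi^m+\cdots]&=(fa'-mf'a)\,\xi^m+\cdots,
\label{leading}
\end{align}
where the dots stand for terms of lower order in $\xi$.

The standard embedding is $\pi(f\partial)=f\xi$. A \emph{polynomial deformation}
of $\pi$ is a family of Lie algebra homomorphisms
$\pi+\sum_{m\leq N}\pi_m(t)\xi^m$, where the linear maps
$\pi_m(t):\Vect(S^1)\to C^\infty(S^1)$ are polynomial in $t\in\bbC^n$ and vanish
at $t=0$.

\section{Statement of the theorem}

\subsection{The infinitesimal part of a deformation}

The infinitesimal deformations considered in \cite{OR} are
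\begin{equation}
\label{inf}
\pi+c_0\theta_0+c_1\theta_1+c_2\theta_2+c_3\theta_3,
\qquad c=(c_0,c_1,c_2,c_3)\in\bbC^4,
\end{equation}
where $\theta_0(f\partial)=f$, $\theta_1(f\partial)=f'$ and
\begin{align*}
\theta_2(f\partial)&=\sum_{n\geq2}(-1)^{n-1}\frac{2(n-3)}{n}f^{(n)}\xi^{1-n},\\
\theta_3(f\partial)&=\sum_{n\geq2}(-1)^{n-1}\frac{3(n-2)}{n}f^{(n)}\xi^{1-n}.
\end{align*}
The series (\ref{inf}) begins with
$f\xi+c_0f+c_1f'+c_2f''\xi^{-1}+c_3f'''\xi^{-2}$. In both halves of the proof in
\cite{OR}, the parameters of a deformation are read off from these first
coefficients. We make this convention explicit.

\begin{defi}
\label{def}
A linear map
\begin{equation}
\label{form}
\rho(f\partial)=f\xi+\sum_{n\geq1}\rho_n(f)\,\xi^{1-n}
\end{equation}
has \emph{infinitesimal part} $c$ if
\[
\rho_1(f)=c_0f+c_1f',\qquad
\rho_2(f)=c_2f''+\cdots,\qquad
\rho_3(f)=c_3f'''+\cdots,
\]
where the dots are arbitrary combinations of lower derivatives of $f$ (including
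$f$) with smooth coefficients. The linear maps $\rho_n$ with $n\geq4$ are
arbitrary. We say that (\ref{inf}) \emph{corresponds to a polynomial deformation}
if some member of a polynomial deformation has infinitesimal part $c$.
\end{defi}

Some such convention is needed, since a substitution $c\mapsto c+O(c^2)$
preserves the linear part of a family but changes the equations satisfied by its
parameters. We will see in Section \ref{normal} that every continuous
homomorphism with leading term $f\xi$ can be conjugated into the form of
Definition \ref{def}.

\subsection{The quartic relation}

\begin{thm}[{\cite[Theorem 7.1]{OR}}]
\label{main}
The infinitesimal deformation (\ref{inf}) corresponds to a polynomial deformation
if and only if
\begin{equation}
\label{quartic}
\begin{split}
&6c_1^3c_3-3c_1^2c_2^2-18c_1c_2c_3+8c_2^3+9c_3^2+3c_1^3c_2-6c_1c_2^2\\
&\qquad-9c_1^2c_3+18c_2c_3+3c_1c_3-5c_1^2c_2+8c_2^2+2c_1c_2=0.
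\end{split}
\end{equation}
\end{thm}

As in \cite{OR}, put
\begin{equation}
\label{XY}
X=c_1^2-c_1-2c_2,\qquad
Y=\tfrac12c_1(c_1-1)(2c_1-1)-3(c_1-1)c_2+3c_3.
\end{equation}
The left hand side of (\ref{quartic}) is the expansion of $Y^2-X^3-X^2/4$, so
the condition reads
\begin{equation}
\label{cubic}
Y^2=X^3+\tfrac14X^2.
\end{equation}

\begin{rmk}
The arXiv text of \cite{OR} has $2c_1c_3$ in place of $3c_1c_3$ in the quartic.
This is a misprint; the form (\ref{cubic}) is given there correctly. For example,
the homomorphism
\[
f\partial\mapsto\xi^3\circ f\xi\circ\xi^{-3}
=f\xi+3f'+3f''\xi^{-1}+f'''\xi^{-2}
\]
satisfies (\ref{quartic}), while the printed polynomial takes the value $-3$
on it.
\end{rmk}

\section{Necessity of the condition}
\label{necessity}

Let $\rho$ be any homomorphism with infinitesimal part $c$. For $k\in i\bbZ$, put
$L_k=\rho(e^{kx}\partial)$. Then $[L_k,L_l]=(l-k)L_{k+l}$. In particular, for
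every polynomial $R$,
\begin{equation}
\label{weight}
R(L_0)\,L_k=L_k\,R(L_0+k).
\end{equation}
From now on $k\neq0$.

\subsection{Two polynomials in $L_0$}

\begin{lem}
\label{poly}
There are polynomials $A_k,B_k\in\bbC[s]$ such that
\[
L_{-k}L_k=A_k(L_0),\qquad L_{-2k}L_k^2=B_k(L_0).
\]
\end{lem}

\begin{proof}
First, a symbol $N$ commuting with $L_0$ and $L_k$ is a constant. Indeed, if
$a\xi^m$ is its leading term, then (\ref{leading}) gives $a'=0$ and $mka=0$, so
$a$ is constant and $m=0$. The symbol $N-a$ also commutes with $L_0$ and $L_k$.
It cannot have order zero, so it vanishes.

Now suppose that $M$ commutes with $L_0$ and that $[M,L_k]=P(L_0)L_k$ for a
polynomial $P$. Choose a polynomial $R$ with $R(s)-R(s-k)=P(s)$. By
(\ref{weight}), $M-R(L_0)$ commutes with $L_0$ and $L_k$. Hence $M$ is a
polynomial in $L_0$.

Both products in the statement commute with $L_0$, and the preceding argument
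applies to them in turn, since
\[
[L_{-k}L_k,\,L_k]=2k\,L_0L_k,\qquad
[L_{-2k}L_k^2,\,L_k]=3k\,(L_{-k}L_k)\,L_k.\qedhere
\]
\end{proof}

\subsection{One product grouped in two ways}

We have
\[
L_{-2k}\,\bigl(L_{2k}L_{-k}^2\bigr)\,L_k^2
=\bigl(L_{-2k}L_{2k}\bigr)\,L_{-k}\,\bigl(L_{-k}L_k\bigr)\,L_k.
\]
Replace each expression in parentheses by the corresponding polynomial in $L_0$,
move it to the right by (\ref{weight}) where needed, and apply Lemma \ref{poly}
again. The powers of $L_0$ are linearly independent, so
\[
B_k(s)\,B_{-k}(s+2k)=A_{2k}(s)\,A_k(s)\,A_k(s+k).
\]
At $s=-k$ this becomes
\begin{equation}
\label{key}
B_k(-k)\,B_{-k}(k)=A_{2k}(-k)\,A_k(-k)\,A_k(0).
\end{equation}

\subsection{Where $X$ and $Y$ come from}

\begin{lem}
\label{top}
The expressions $A_k(s)$ and $B_k(s)$ are polynomials in $(k,s)$, of total
degrees $2$ and $3$. Their homogeneous parts $\bar A,\bar B$ of highest degree
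satisfy
\[
\bar A(k,s)=s^2+ks-Xk^2,\qquad \bar B(k,-k)=-2Yk^3.
\]
\end{lem}

\begin{proof}
Give degree $1$ to $k$ and $\xi$, and degree $0$ to functions of $x$. By
Definition \ref{def}, modulo symbols of order $\leq-3$,
\[
L_k=e^{kx}\bigl(a(k,\xi)+\hbox{terms of degree}\leq0\bigr),
\]
where
\[
a(k,\xi)=\xi+c_1k+c_2k^2\xi^{-1}+c_3k^3\xi^{-2}
\]
is homogeneous of degree $1$. In a product of at most three symbols $L$, the
neglected symbols contribute only negative powers of $\xi$. Move the exponentials
to the left by (\ref{shift}), where they cancel. This preserves the degree, and
in the product of the remaining factors the terms of (\ref{compos}) with $n>0$
lower it. Thus the parts of $L_{-k}L_k$ and $L_{-2k}L_k^2$ with nonnegative
powers of $\xi$ are polynomials in $(k,\xi)$. Their terms of highest degree are
the polynomial parts of the commutative products
\begin{equation}
\label{products}
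a(-k,\xi+k)\,a(k,\xi),\qquad
a(-2k,\xi+2k)\,a(k,\xi+k)\,a(k,\xi).
\end{equation}
Since $L_0^j=\xi^j+\cdots$, the coefficients of $A_k$ and $B_k$ are obtained from
those of the powers $\xi^j$, $j\geq0$ (evaluated at any fixed $x$), by solving a
unitriangular system independent of $k$. This changes only terms of lower degree.
So $\bar A(k,\xi)$ and $\bar B(k,\xi)$ are the polynomial parts of
(\ref{products}).

By homogeneity we may put $k=1$. The first product has polynomial part
$(\xi+1-c_1)(\xi+c_1)+2c_2=\xi^2+\xi-X$. In the second, put $\xi=u-1$. Then
$\bar B(1,-1)$ is the constant term in the product of
\[
\begin{array}{lcl}
a(-2,u+1)&=&u+(1-2c_1)+4c_2u^{-1}-(4c_2+8c_3)u^{-2}+\cdots,\\[3pt]
a(1,u)&=&u+c_1+c_2u^{-1}+c_3u^{-2},\\[3pt]
a(1,u-1)&=&u+(c_1-1)+c_2u^{-1}+(c_2+c_3)u^{-2}+\cdots.
\end{array}
\]
Write these as $u+\alpha_j+\beta_ju^{-1}+\gamma_ju^{-2}+\cdots$. Since
$\sum\alpha_j=0$, the constant term is
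$\alpha_1\alpha_2\alpha_3-\sum\alpha_j\beta_j+\sum\gamma_j$, that is,
\[
-c_1(c_1-1)(2c_1-1)-3c_2(1-2c_1)-(3c_2+6c_3)=-2Y.\qedhere
\]
\end{proof}

Both sides of (\ref{key}) are therefore polynomials in $k$ of degree at most six,
and they agree for infinitely many $k$. Their coefficients of $k^6$ give
\[
(-2Y)(2Y)=(-1-4X)(-X)(-X),
\]
which is (\ref{cubic}). We have proved the following.

\begin{pro}
\label{nec}
If a homomorphism has infinitesimal part $c$, then $c$ satisfies (\ref{cubic}).
\end{pro}

\section{An explicit family of deformations}

\subsection{Construction of the family}

For any $c\in\bbC^4$, define polynomials $q_n,p_n,P_n$ in $c$ by
\begin{gather*}
q_1=X,\qquad q_2=Y+\tfrac12X,\qquad q_{n+2}=q_{n+1}+Xq_n,\\
p_n=c_1+q_1+\cdots+q_{n-1},\qquad
\sum_{n\geq0}P_nz^n=\exp\sum_{n\geq1}(-1)^{n-1}\frac{p_n}{n}z^n.
\end{gather*}
By (\ref{XY}),
\[
p_1=c_1,\qquad p_2=c_1^2-2c_2,\qquad p_3=c_1^3-3c_1c_2+3c_3.
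\]
These are Newton's formulas, so $P_n=c_n$ for $n=1,2,3$. Put $\eta=\xi+c_0$ and
\begin{equation}
\label{family}
\rho_c(f\partial)=\sum_{n\geq0}P_n\,f^{(n)}\eta^{1-n},
\end{equation}
expanded in decreasing powers of $\xi$.

\begin{pro}
\label{suff}
(i) The map $\rho_c$ has infinitesimal part $c$. Its coefficients are polynomial
in $c$, and it equals (\ref{inf}) modulo terms of degree $\geq2$ in $c$.

(ii) If $c$ satisfies (\ref{cubic}), then for $\nu=c_0$ and some
$\lambda,\mu\in\bbC$,
\begin{equation}
\label{conj}
\rho_c(f\partial)=
(\xi+\nu)^{\mu}\circ(f\xi+\nu f+\lambda f')\circ(\xi+\nu)^{-\mu}.
\end{equation}
\end{pro}

\begin{proof}
(i) The series (\ref{family}) begins with
\[
f\xi+c_0f+c_1f'+c_2f''\xi^{-1}+(c_3f'''-c_0c_2f'')\xi^{-2}.
\]
Modulo terms of degree $\geq2$ in $c$, we have $p_2\equiv-2c_2$, $p_3\equiv3c_3$
and $q_n\equiv p_3-p_2$ for $n\geq2$. Hence, for $n\geq2$,
\[
(-1)^{n-1}nP_n\equiv p_n\equiv2(n-3)c_2+3(n-2)c_3,
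\]
in agreement with the coefficients of $\theta_2$ and $\theta_3$.

(ii) Take $\lambda=\frac12+Y/X$ if $X\neq0$, and $\lambda=0$ if $X=0$. By
(\ref{cubic}), $X=\lambda^2-\lambda$ and $q_2=\lambda X$. The recurrence gives
$q_n=\lambda^{n-1}X=\lambda^{n+1}-\lambda^n$. So $p_n=\lambda^n+\mu$ with
$\mu=c_1-\lambda$, and
\[
\sum_{n\geq0}P_nz^n=(1+\lambda z)(1+z)^\mu.
\]
Since $\eta^\mu\circ f=\sum_n\binom{\mu}{n}f^{(n)}\eta^{\mu-n}$, this is
(\ref{conj}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Necessity is Proposition \ref{nec}. For sufficiency, note that
$f\partial\mapsto f\eta+\lambda f'$ is a homomorphism, because
\[
[f\eta+\lambda f',\,g\eta+\lambda g']=(fg'-f'g)\,\eta+\lambda(fg'-f'g)'.
\]
The product (\ref{compos}) remains associative for symbols of complex order, so
conjugation by $\eta^\mu$ is an automorphism of $\PD(S^1)$ (cf.\ \cite{KK,OR}).
The right hand side of (\ref{conj}) is therefore a homomorphism for all
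$(\lambda,\mu,\nu)\in\bbC^3$. Its coefficients are polynomial in these
parameters, and it equals $\pi$ at the origin, so it is a polynomial deformation.
By Proposition \ref{suff}, every solution $c$ of (\ref{cubic}) is the
infinitesimal part of one of its members. \qed

\medskip

We have also shown that the single family $\rho_c$, which is polynomial in $c$
and has linear part (\ref{inf}), is a homomorphism exactly on the hypersurface
(\ref{quartic}).

\section{Homomorphisms with leading term $f\xi$}
\label{normal}

This section is not needed for Theorem \ref{main}. It shows that the conditions
on $\rho_1,\rho_2,\rho_3$ in Definition \ref{def} only fix a normal form.

Let $\cF_m$ be the module of densities $a(x)dx^m$, on which $f\partial$ acts by
$a\mapsto fa'+mf'a$. We use the following result of Fuchs \cite{F}. The
continuous cohomology $\rH^1(\Vect(S^1);\cF_m)$ is spanned by the cocycles $f$
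and $f'$ for $m=0$, by $f''dx$ for $m=1$, and by $f'''dx^2$ for $m=2$; it
vanishes for $m\geq3$.

\begin{cor}
Every homomorphism (\ref{form}) with continuous coefficients $\rho_n$ is
conjugate, by an invertible symbol of order zero, to $\rho_c$ for some solution
$c$ of (\ref{quartic}).
\end{cor}

\begin{proof}
Suppose that $\rho$ and another such homomorphism differ by terms of order
$\leq-m$, where $m\geq0$. By (\ref{leading}), the coefficient of $\xi^{-m}$ in
their difference is a cocycle with values in $\cF_m$. Conjugating $\rho$ by
$1+u\xi^{-m}$ (by $e^u$ if $m=0$) subtracts the coboundary of $u$ from this
cocycle and leaves the terms of higher order unchanged.

Comparing $\rho$ with $\pi$, we can arrange that $\rho_1(f)=c_0f+c_1f'$. Any
triple $(c_0,c_1,c_2)$ can be completed to a solution of (\ref{quartic}), by
solving for $c_3$. We can therefore compare $\rho$, for $m=1$ and then for $m=2$,
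with a homomorphism (\ref{family}) having the parameters already found. This
gives $\rho_2(f)=c_2f''$ and $\rho_3(f)=c_3f'''-c_0c_2f''$. By Proposition
\ref{nec}, $c$ satisfies (\ref{quartic}), so $\rho_c$ is a homomorphism. Now
compare $\rho$ with $\rho_c$ for $m=3,4,\ldots$. All the cocycles that occur are
coboundaries, and the product of the conjugating symbols converges in the
filtration by order.
\end{proof}

\end{document}
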